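# On the Arthur packets of Hermitian groups containing lowest weight modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a real reductive group of Hermitian type and $L$ an irreducible lowest weight module. We determine the Arthur packets of $G$ that contain $L$. The answer is the same for all groups, classical or exceptional, and for all weights: it consists of two numerical conditions, read off the adjoint representation of the parameter. We prove that $L$ has multiplicity one, and we compute the character of the component group attached to it. For the two exceptional Hermitian groups we deduce that a lowest weight module is unitary if and only if it lies in an Arthur packet. The proof computes the weight of a microlocal stalk of a mixed Hodge module on a flag variety of the dual group.

## 1. Introduction

Let $G$ be the group of real points of a connected reductive group. Assume that $G$ has a compact Cartan subgroup $T$ and that its symmetric space is Hermitian. Examples are $\mathrm{Sp}(2n,\mathbb R)$, $\mathrm U(p,q)$, $\mathrm{SO}^*(2n)$, $\mathrm{SO}(2,n)$, $E_{6(-14)}$ and $E_{7(-25)}$. Let $K\supset T$ be a maximal compact subgroup. The irreducible lowest weight $(\mathfrak g,K^0)$-modules are indexed by the weights $\xi\in\rho+X^*(T)$ that are dominant and regular for the compact roots. We denote them by $L(\xi)$; the infinitesimal character of $L(\xi)$ is $\xi$. Square-integrable holomorphic automorphic forms generate modules of this kind.

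To an Arthur parameter $\psi:W_{\mathbb R}\times \mathrm{SL}_2(\mathbb C)\to{}^LG$, Adams, Barbasch and Vogan [ABV] attach a finite packet $\Pi(\psi)$. They also attach to each $\pi\in\Pi(\psi)$ a representation $\chi_\pi$ of a component group $A_\psi$, whose dimension is the multiplicity of $\pi$. These packets consist of unitary representations [AIMV]. For quasi-split classical groups they are the packets of Arthur and Mok [AAM], [AM].

Mœglin and Renard [MR] posed three problems for $\mathrm{Sp}(2n,\mathbb R)$: find the packets containing a given $L(\xi)$, show that its multiplicity is one, and compute its character. At regular infinitesimal character the packets are those of Adams and Johnson [AJ], [AMR], and the answers are known. Mœglin and Renard solved the problems for scalar weights and for one further family $\sigma_{n,k}$, and noted that their reduction argument does not extend to general weights. Horinaga [Ho] found the packets containing any unitary lowest weight module of $\mathrm U(p,q)$. Both papers work with cohomological induction in the weakly fair range, by methods particular to the group.

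We solve the three problems for every $G$ and every $\xi$. The statement needs some notation. Let $\mu$ be the minuscule coweight defining the complex structure, and let $\Delta_n^+$ be the set of roots $\alpha$ with $\langle\alpha,\mu\rangle=1$. Let $\beta_1,\dots,\beta_k$ be the roots of $\Delta_n^+$ orthogonal to $\xi$, and put

$$\ell=\#\{\alpha\in\Delta_n^+:\langle\xi,\alpha^\vee\rangle<0\},\qquad \bar\mu=\mu-\tfrac12(\beta_1^\vee+\dots+\beta_k^\vee).$$

Let $\psi$ have infinitesimal character $\xi$. After conjugation, $\xi=a+h/2$, where $a$ comes from $\mathbb C^\times\subset W_{\mathbb R}$ and $h$ is the neutral element of the $\mathrm{SL}_2$. Decompose the adjoint representation into irreducibles:

$$\mathrm{Ad}\circ\psi=\bigoplus_i r_i\boxtimes R[c_i].$$

Here $R[c]$ is the irreducible representation of $\mathrm{SL}_2$ of dimension $c$. Each $r_i$ is $1$, $\mathrm{sgn}$, or the representation $\delta_t$ induced from $(z/|z|)^t$ with $t\ge1$. Call a summand *marked* if $r_i=\delta_t$ with $t\le c_i-1$, or if $r_i=\mathrm{sgn}^{(c_i-1)/2}$.

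**Theorem** (Theorem 3.2). *The module $L(\xi)$ occurs in a member of $\Pi(\psi)$ if and only if there are exactly $k$ marked summands and*

$$\ell+\langle h,\bar\mu\rangle=\sum_{i\ \mathrm{marked}}\frac{c_i-1}{2}.$$

*In that case it occurs in exactly one member $\pi$, and only once. The multiplicity of $\pi$ in the packet is one, and $\chi_\pi$ is given by (3.3).*

For example, let $G=\mathrm{Sp}(2n,\mathbb R)$ with $n\geq2$, and let $\psi=(\mathrm{sgn}\boxtimes R[2n-1])\oplus1\oplus\mathrm{sgn}$. Then $k=1$, and there is one marked summand, of dimension $2n-1$. The coordinates of $\xi$ are $0,\pm1,\dots,\pm(n-1)$; let $I$ be the set of positive ones. The left side of the equation exceeds the right side by $\sum_{x\in I}(x-1)$. So the packet contains two lowest weight modules, for $I=\emptyset$ and $I=\{1\}$. Up to the passage from lowest to highest weights, they are the modules $\pi_n(1)$ and $\sigma_{n,1}$ of [MR].

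The criterion can be evaluated by hand for the exceptional groups, and gives the following.

**Theorem** (Theorem 8.2). *Let $G$ be $E_{6(-14)}$ or $E_{7(-25)}$, with simply connected complexification. Then $L(\xi)$ is unitary if and only if it belongs to an Arthur packet.*

Here is an outline. Sections 2 and 3 fix notation and recall the definition of the packets. In Section 4 we construct a mixed Hodge module $E$ on the flag variety of $\widehat G$ and compute the associated graded of its Hodge filtration. Because $\mu$ is minuscule, this is a line bundle on the zero fibre of a moment map. In Section 5 we show that the top weight piece of $E$ is the Vogan dual of the regular translate of $L(\xi)$. In Section 6 we push $E$ to a partial flag variety. The result has microlocal rank one at the covector given by $\psi$, so exactly one of its weight pieces is visible there. Self-duality tells us which one, and the equation in the theorem says that it is the top piece. Section 7 computes $\chi_\pi$, and Section 8 treats the exceptional groups. The first theorem uses no classification of unitary modules and no case analysis.

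Several tools are borrowed. The Hodge filtration of the tempered spherical principal series and the semicontinuity of Hodge filtrations are due to Davis and Vilonen [DV2], [DV3]. The action of intertwining functors on associated graded sheaves goes back to Tanisaki [Ta] and Bezrukavnikov–Riche [BR]; see also [DM]. Lemma 6.1 is a Hodge-theoretic counterpart of the order formula of Sato, Kashiwara, Kimura and Oshima [SKKO].

For $\mathrm{Sp}(2n,\mathbb R)$, the first theorem supplies the archimedean input of Arthur's multiplicity formula [Art] for square-integrable holomorphic Siegel modular forms of every weight. This includes the vector-valued weights below the discrete series range. For groups whose multiplicity formula is still conjectural, the theorem says which parameters are expected to contribute holomorphic forms.

## 2. Generalities and notation

### 2.1. Hermitian groups

We use the same letter for a compact group and its complexification. Fix $\mu\in X_*(T)\otimes\mathbb Q$ such that $\langle\alpha,\mu\rangle\in\{0,\pm1\}$ for all roots, with value $0$ exactly on the compact roots. Choose a positive system $\Delta^+=\Delta_c^+\sqcup\Delta_n^+$ for which $\mu$ is dominant. It gives a decomposition $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$, half sums $\rho=\rho_c+\rho_n$, and the half sum $\rho^\vee$ of the positive coroots. Let $W$ and $W_K$ be the Weyl groups of $\mathfrak g$ and $\mathfrak k$.

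We identify $\mathfrak t^*$ with the Lie algebra of a maximal torus $\widehat T$ of $\widehat G$. The roots of $\widehat G$ are then the coroots $\alpha^\vee$. Both $\mu$ and $\rho^\vee$ are weights of a finite cover of $\widehat G$, which we fix. Groups acting on sheaves, and centralizers defining component groups, are always pulled back to this cover.

### 2.2. Lowest weight modules

Let $\xi\in\rho+X^*(T)$ satisfy $\langle\xi,\alpha^\vee\rangle>0$ for $\alpha\in\Delta_c^+$. Then $L(\xi)$ is the irreducible $(\mathfrak g,K^0)$-module containing a $K^0$-type of highest weight $\xi-\rho_c+\rho_n$ that is killed by $\mathfrak p^-$.

The roots orthogonal to $\xi$ are the $\pm\beta_i$. They form a system of type $A_1^k$, because $\beta_i+\beta_j$ is not a root, and $\beta_i-\beta_j$ would be a compact root orthogonal to $\xi$. Consider the positive system

$$\Delta_\xi^+=\{\alpha:\langle\xi,\alpha^\vee\rangle>0\}\cup\{\beta_1,\dots,\beta_k\}.$$

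Write $\Delta_\xi^+=w\Delta^+$, and put

$$\lambda=w^{-1}\xi,\qquad \lambda_0=\lambda+2\rho,\qquad \rho^\vee_\xi=w\rho^\vee .$$

Then $\lambda$ is dominant, and $\lambda_0$ is dominant and regular. The element $w$ has length $\ell$. It is minimal in $W_Kw$ and in $wW_\lambda$, where $W_\lambda$ is the stabilizer of $\lambda$. Consequently the translation functor $\mathcal T$ from $\lambda_0$ to $\lambda$ sends $L(w\lambda_0)$ to $L(\xi)$.

Fix a reduced expression $w=s_1\cdots s_\ell$, with corresponding simple roots $\alpha_j$. Put $\nu_j=s_j\cdots s_1\mu$, $\nu_0=\mu$ and $\nu=\nu_\ell=w^{-1}\mu$. The roots $s_1\cdots s_{j-1}\alpha_j$ make up $\Delta^+\smallsetminus\Delta_\xi^+$, which lies in $\Delta_n^+$. Hence

$$\langle\alpha_j,\nu_{j-1}\rangle=1\quad(1\le j\le\ell),\qquad \langle w^{-1}\beta_i,\nu\rangle=1\quad(1\le i\le k).\tag{2.1}$$

The $w^{-1}\beta_i$ are the simple roots orthogonal to $\lambda$.

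## 3. Arthur parameters and packets

### 3.1. Parameters

Let $\psi$ have infinitesimal character $\xi$, and let $(e,h,f)$ be its $\mathfrak{sl}_2$-triple. Since $\xi$ is real and $\psi(W_{\mathbb R})$ is bounded, we can conjugate $\psi$ so that

$$\psi(z)=z^a\bar z^{-a}\quad(z\in\mathbb C^\times),\qquad a,h\in\mathfrak t^*,\qquad a+h/2=\xi .$$

The pair $(a,h)$ is unique up to the stabilizer of $\xi$ in $W$. This stabilizer fixes $\bar\mu$, so $\langle h,\bar\mu\rangle$ is well defined.

Put $y=\exp(\pi i\xi)\psi(j)$ and $\theta=\mathrm{Ad}(y)$. Then $\theta$ is an involution with

$$\theta a=-a,\qquad\theta h=h,\qquad\theta e=-e .$$

It acts by inversion on the centre of $\widehat G$. We call $\theta$ *split* if it inverts a maximal torus. Write $\widehat K$ for its group of fixed points and $\hat{\mathfrak k}$ for the Lie algebra of $\widehat K$.

Let $\mathfrak q$ be the sum of the eigenspaces of $\mathrm{ad}\,\xi$ on $\hat{\mathfrak g}$ with eigenvalue $\ge 0$, and let $\mathfrak n$ be its nilradical. Let $X$ be the variety of conjugates of $\mathfrak q$, let $x\in X$ be the point $\mathfrak q$, and let $S=\widehat Kx$. We identify $T_x^*X$ with $\mathfrak n$. The conormal space of $S$ at $x$ is then

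$$N=(\mathfrak n\cap\theta\mathfrak n)^{-\theta},$$

and it contains $e$. The point $z=(x,e)$ of $T^*X$ has stabilizer $\mathfrak s=\hat{\mathfrak k}\cap\mathfrak q\cap\hat{\mathfrak g}^e$ in $\hat{\mathfrak k}$.

**Lemma 3.1.**

1. *The orbit $\Lambda=\widehat Kz$ is open in the conormal bundle of $S$.*
2. *The dimension of $\mathfrak s$ is the number of marked summands, and $\mathrm{tr}(\mathrm{ad}\,h|\mathfrak s)=\sum_{i\ \mathrm{marked}}(c_i-1)$.*
3. *The involution $\theta$ is split if and only if $\dim\mathfrak s=k$.*

*Proof.* Let $\hat{\mathfrak g}(t,m)$ be the subspace where $\mathrm{ad}\,a=t$ and $\mathrm{ad}\,h=2m$. If it is nonzero, then $m\pm t\in\mathbb Z$. The involution $\theta$ exchanges $\hat{\mathfrak g}(t,m)$ and $\hat{\mathfrak g}(-t,m)$. Therefore

$$\mathfrak q\cap\theta\mathfrak q=\bigoplus_{m\ge|t|}\hat{\mathfrak g}(t,m),\qquad \mathfrak n\cap\theta\mathfrak n=\bigoplus_{m\ge|t|+1}\hat{\mathfrak g}(t,m).$$

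The operator $\mathrm{ad}\,e$ maps the first space onto the second and anticommutes with $\theta$. So $[\hat{\mathfrak k}\cap\mathfrak q,e]=N$, which proves (1). This is also contained in [ABV, Ch. 22].

A summand $\delta_t\boxtimes R[c]$ has two highest weight lines, which $\theta$ exchanges. The eigenvalues of $\mathrm{ad}\,\xi$ on them are $(c-1\pm t)/2$. So the summand contributes a line to $\mathfrak s$ exactly when $t\le c-1$. On the highest weight line of $\eta\boxtimes R[c]$, with $\eta$ a character, $\theta$ acts by $\eta(j)(-1)^{(c-1)/2}$. This proves (2).

By (1), $\dim\hat{\mathfrak k}=\dim X+\dim\mathfrak s=|\Delta^+|-k+\dim\mathfrak s$. An involution is split if and only if its fixed subalgebra has dimension $|\Delta^+|$. This proves (3). ∎

The elements of ${}^LG\smallsetminus\widehat G$ that induce split involutions form one $\widehat G$-conjugacy class. Indeed, two elements that invert $\widehat T$ differ by an element of $\widehat T$, and so are conjugate under $\widehat T$. This class contains the element $y$ of the discrete series parameters.

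### 3.2. Packets

We recall from [ABV] what we need.

An irreducible representation $\pi$ with infinitesimal character $\lambda$ corresponds to a pair. The pair consists of an element $y$, up to conjugacy, and an irreducible $\widehat K$-equivariant perverse sheaf $P(\pi)$ on $X$. The representation $\pi$ belongs to $\Pi(\psi)$ when its $y$ is that of $\psi$ and $\Lambda$ lies in the characteristic variety of $P(\pi)$. Then $\chi_\pi$ is the representation of $A_\psi$ on the microlocal stalk of $P(\pi)$ at $z$ [ABV, Ch. 22 and 24]. Put

$$\pi^A(\psi)=\bigoplus_{\pi\in\Pi(\psi)}\pi\boxtimes\chi_\pi ,$$

where $\pi$ runs over representations of our real form $G$.

At the regular infinitesimal character $\lambda_0$, the variety $X$ is replaced by the full flag variety $\widehat{\mathcal B}$ of $\widehat G$. The projection $p:\widehat{\mathcal B}\to X$ has fibre $(\mathbb P^1)^k$. For irreducible $\pi$, the translate $\mathcal T\pi$ is irreducible or zero, and each irreducible module with infinitesimal character $\lambda$ arises from a unique $\pi$. If $\mathcal T\pi\neq0$, then

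$$P(\pi)=p^*P(\mathcal T\pi)[k]\tag{3.1}$$

by [ABV, Ch. 8, 16, 17].

For a weight $\eta$, let $\mathcal O(\eta)$ be the equivariant line bundle on $\widehat{\mathcal B}$ whose fibre at a Borel subgroup is the character $-\eta$. Here the roots of that Borel subgroup are taken to be positive. Thus $\mathcal O(\eta)$ is ample for $\eta$ dominant and regular.

The discrete series with infinitesimal character $\lambda_0$ correspond to split $\theta$ and to local systems on the open $\widehat K$-orbit in $\widehat{\mathcal B}$. Let $\gamma_0$ be the discrete series containing $L(\lambda_0)$. We label $G$ by the strong involution $\exp(\pi i\mu)$, with $\exp(\pi i\rho^\vee)$ as Whittaker base point. This means that the local system $\mathcal L_0$ of $\gamma_0$ is the restriction of $\mathcal O(\rho^\vee-\mu)$ to the open orbit, with its invariant connection. Its monodromy is $\pm1$.

### 3.3. The main theorem

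Put

$$b=\ell+\langle h,\bar\mu\rangle-\tfrac12\,\mathrm{tr}(\mathrm{ad}\,h|\mathfrak s).\tag{3.2}$$

The weight $\mu-\rho_\xi^\vee$ vanishes on each $\beta_i$. So it is a character of the centralizer of $\xi$, a Levi subgroup that contains the centralizer of $\psi$.

**Theorem 3.2.** *Let $\psi$ be an Arthur parameter with infinitesimal character $\xi$. The space*

$$\mathrm{Hom}_{(\mathfrak g,K^0)}\bigl(L(\xi),\pi^A(\psi)\bigr)$$

*is nonzero if and only if $\dim\mathfrak s=k$ and $b=0$. In that case it has dimension one, and $A_\psi$ acts on it by the character*

$$s\longmapsto(\mu-\rho^\vee_\xi)(s)\cdot\det(\mathrm{Ad}\,s\,|\,N).\tag{3.3}$$

*Moreover $b\ge0$ whenever $\dim\mathfrak s=k$.*

By Lemma 3.1, this is the first theorem of the introduction. The proof occupies Sections 4 to 7.

## 4. A Hodge module on the dual flag variety

In this section and the next, $\theta$ is a split involution.

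### 4.1. Conventions

We use Saito's mixed Hodge modules [Sa1], [Sa2], with left $\mathcal D$-modules and with equivariant structures defined over $\mathbb C$. Half-integral Tate twists are formal and only renumber the filtrations. We write $\mathrm{gr}\,M$ for the associated graded of the Hodge filtration. It is a graded equivariant coherent sheaf on the cotangent bundle. The symbol $\approx$ denotes an equivariant isomorphism up to a shift of grading. We use two standard facts.

**(H1)** The functor $\mathrm{gr}$ is exact. For a smooth projective map $q:Y\to Y'$, consider the maps $T^*Y\xleftarrow{\iota}Y\times_{Y'}T^*Y'\xrightarrow{\varpi}T^*Y'$. Then

$$\mathrm{gr}\,\mathcal H^iq_*M\approx \mathcal H^iR\varpi_*\bigl(L\iota^*\mathrm{gr}\,M\otimes\omega_{Y/Y'}\bigr).$$

This is Laumon's formula [La] together with Saito's strictness theorem.

**(H2)** Let $M$ be pure of weight $i$ on a smooth variety $Y$ of dimension $n$. Then $\mathbb DM\cong M(i)$. Up to the antipode of $T^*Y$ and a shift of grading that depends only on $n$,

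$$\mathrm{gr}\,\mathbb DM\cong\mathcal Ext^n(\mathrm{gr}\,M,\ \mathcal O_{T^*Y}\otimes\omega_Y^{-1}).$$

Let $m:T^*\widehat{\mathcal B}\to\hat{\mathfrak k}^*$ be the moment map, and let $\mathcal Z$ be its scheme-theoretic zero fibre. As a set, $\mathcal Z$ is the union of the conormal bundles of the $\widehat K$-orbits. Since $\dim\hat{\mathfrak k}=\dim\widehat{\mathcal B}$, it is a complete intersection, and the Koszul complex of $m$ resolves $\mathcal O_{\mathcal Z}$.

### 4.2. The standard module of the holomorphic discrete series

Let $j$ be the inclusion of the open orbit. Put $E_0=j_!\mathcal L_0$, normalized to have weight $0$ on that orbit.

**Proposition 4.1.** $\mathrm{gr}\,E_0\approx\mathcal O(\rho^\vee-\mu)\otimes\mathcal O_{\mathcal Z}$.

*Proof.* For a real weight $\eta$, let $\mathcal L(\eta)$ be the local system on the open orbit that is twisted by $\eta-\rho^\vee$ and generated by a $\widehat K$-invariant section. Its standard extensions are the Harish-Chandra sheaves of the spherical principal series of the split form of $\widehat G$, with parameter $\eta$. We have $E_0=\mathcal O(\rho^\vee-\mu)\otimes j_!\mathcal L(\mu)$. So we must show that $\mathrm{gr}\,j_!\mathcal L(\mu)\approx\mathcal O_{\mathcal Z}$. We use three facts.

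(a) By [DV2, Theorem 4.1], $\mathrm{gr}\,j_!\mathcal L(0)\approx\mathcal O_{\mathcal Z}$.

(b) Let $\varphi$ be dominant, regular and sufficiently divisible. The invariant section of $\mathcal O(\varphi)$ is an equation for the complement of the open orbit. Its $s$-th power carries $\mathcal L(\eta)$ to $\mathcal L(\eta+s\varphi)$. By [DV3, Theorem 1.1], for small $\epsilon>0$ there are canonical, hence equivariant, isomorphisms

$$\mathrm{gr}\,j_!\mathcal L(\eta-\epsilon\varphi)\cong\mathrm{gr}\,j_!\mathcal L(\eta),\qquad \mathrm{gr}\,j_*\mathcal L(\eta+\epsilon\varphi)\cong\mathrm{gr}\,j_*\mathcal L(\eta).$$

(c) We have $j_!\mathcal L(\eta)=j_*\mathcal L(\eta)$ if no $\langle\alpha,\eta\rangle$ is an odd integer. To see this, tensor with a line bundle so as to add to $\eta$ twice a large dominant weight. The claim then becomes Kostant's irreducibility criterion for the spherical principal series [Ko].

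Let $U$ be the open convex set defined by $|\langle\alpha,\eta\rangle|<1$ for all roots $\alpha$. By (b) and (c), $\mathrm{gr}\,j_!\mathcal L(\eta)$ is constant along each segment in $U$ whose direction is such a $\varphi$. Any two rational points of $U$ are joined by finitely many of these segments. By (a), the constant value is $\mathcal O_{\mathcal Z}$.

Since $\mu$ is dominant and minuscule, $\mu-\epsilon\varphi$ lies in $U$ for small $\epsilon>0$. The first isomorphism in (b), with $\eta=\mu$, finishes the proof. ∎

### 4.3. Intertwining functors

Let $s$ be a simple reflection, and let $\widehat{\mathcal B}\to\mathcal P_s$ be the corresponding $\mathbb P^1$-bundle. Put $Z=\widehat{\mathcal B}\times_{\mathcal P_s}\widehat{\mathcal B}$. Let $D\subset Z$ be the diagonal and $u$ the inclusion of its complement. Define

$$I_sM=\mathrm{pr}_{1*}\,u_*u^*\,\mathrm{pr}_2^*M\,[1](\tfrac12).\tag{4.1}$$

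Put $E_j=I_{s_j}E_{j-1}$ for $1\le j\le\ell$, and $E=E_\ell$.

**Proposition 4.2.** *Each $E_j$ is a mixed Hodge module, concentrated in degree zero, and*

$$\mathrm{gr}\,E_j\approx\mathcal O(\rho^\vee-\nu_j)\otimes\mathcal O_{\mathcal Z}.$$

*Proof.* We argue by induction, starting from Proposition 4.1. Write $s=s_j$, $\alpha=\alpha_j$ and $M=E_{j-1}$.

Let $Y\subset T^*\widehat{\mathcal B}$ be the divisor of covectors that vanish along the fibres over $\mathcal P_s$. In $T^*\widehat{\mathcal B}\times T^*\widehat{\mathcal B}$, let $\Sigma_1=Y\times_{T^*\mathcal P_s}Y$, let $\Sigma_2$ be the diagonal, and let $\Sigma=\Sigma_1\cup\Sigma_2$. Denote the two projections by $\pi_1$ and $\pi_2$.

The divisor $D$ is non-characteristic for $\mathrm{pr}_2^*M$. Hence $u_*u^*\mathrm{pr}_2^*M$ is $\mathrm{pr}_2^*M\otimes\mathcal O_Z(*D)$, with the tensor product filtration. The associated graded of $\mathcal O_Z(*D)$ is $\mathcal O(D)$, placed on the union of the zero section and the conormal bundle of $D$. So (H1) gives

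$$\mathrm{gr}\,I_sM\approx R\pi_{1*}\bigl(\mathcal O_\Sigma\otimes\mathcal O(D)\otimes\omega_{\mathrm{pr}_1}\otimes^L L\pi_2^*\,\mathrm{gr}\,M\bigr).$$

This is the convolution kernel of [BR].

Replace $\mathcal O_{\mathcal Z}$ by the Koszul complex of $m$. On $\Sigma$ we have $m\pi_1=m\pi_2$, so the projection formula takes this complex outside $R\pi_{1*}$. It remains to apply the convolution to the line bundle $\mathcal O(\rho^\vee-\nu_{j-1})$. We use the exact sequence

$$0\to\mathcal O_{\Sigma_2}(-Y)\to\mathcal O_\Sigma\to\mathcal O_{\Sigma_1}\to0 .$$

On the fibres of the $\mathbb P^1$-bundle $\Sigma_1\to Y$, the total line bundle has degree $1-2+\langle\alpha,\rho^\vee-\nu_{j-1}\rangle$. This is $-1$ by (2.1). So $\Sigma_1$ contributes nothing.

On $\Sigma_2$, the bundle $\mathcal O(D)\otimes\omega_{\mathrm{pr}_1}$ is trivial, and $\mathcal O(-Y)\approx\mathcal O(\alpha^\vee)$. So $\Sigma_2$ contributes

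$$\mathcal O(\rho^\vee-\nu_{j-1}+\alpha^\vee)=\mathcal O(\rho^\vee-\nu_j).$$

Thus $\mathrm{gr}\,I_sM$ is the stated sheaf, in degree zero. By strictness, $I_sM$ is also concentrated in degree zero. ∎

## 5. The weight filtration of $E$

### 5.1. Vogan duality

Let $\mathcal B$ be the flag variety of $\mathfrak g$. Since $\lambda_0-\rho\in X^*(T)$, the irreducible $(\mathfrak g,K)$-modules $\pi$ with infinitesimal character $\lambda_0$ correspond to the irreducible $K$-equivariant perverse sheaves on $\mathcal B$.

Let $v$ be the class of the shift $[1](\tfrac12)$. Write $C_\pi$ for the intersection complex of $\pi$ on $\mathcal B$, and $P_\pi$ for $P(\pi)$ on $\widehat{\mathcal B}$. Both are normalized to have weight $0$. Write $D_\pi$ and $\widehat D_\pi$ for the extensions by zero of their restrictions to the orbits that are dense in their supports. In particular, $E_0=\widehat D_{\gamma_0}$.

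These classes give bases of the Lusztig–Vogan modules over $\mathbb Z[v,v^{-1}]$; see [LV], and [DV1] for the Hodge version. On either flag variety, let $H_s$ be the operator obtained by replacing $u_*$ with $u_!$ in (4.1). The functor $I_s$ acts by $H_s^{-1}$.

We use Vogan's duality theorem ([Vo, Theorem 13.13]; [ABV, Ch. 16–17]) in the following form. There is a $\mathbb Z[v,v^{-1}]$-bilinear pairing between the module of a block and the module of its dual block, such that

$$\langle C_\pi,P_{\pi'}\rangle=\langle D_\pi,\widehat D_{\pi'}\rangle=\pm\delta_{\pi,\pi'},\qquad \langle H_sF,F'\rangle=-\langle F,H_s^{-1}F'\rangle .$$

It follows that

$$[E]=\sum_\pi\pm f_\pi(v)\,P_\pi,\tag{5.1}$$

where $f_\pi(v)$ is the coefficient of $D_{\gamma_0}$ in $H_{s_1}\cdots H_{s_\ell}C_\pi$.

### 5.2. The top weight and the generic weight

Let $n_\pi$ be the multiplicity of $L(w\lambda_0)$ in the restriction of $\pi$ to $(\mathfrak g,K^0)$.

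**Proposition 5.1.**

1. *The weights of $E$ are $\le0$, and $\mathrm{gr}^W_0E=\bigoplus_\pi P_\pi^{\oplus n_\pi}$. Every $\pi$ with $n_\pi\neq0$ lies in the block of $\gamma_0$.*
2. *On the open orbit, $E$ has rank one and weight $-\ell$.*

*Proof.* Let $x_0\in\mathcal B$ be the Borel subalgebra defined by $-\Delta^+$. Its $K$-orbit is closed and supports $\gamma_0$. Let $d$ be the dimension of this orbit. The stabilizer $B_K$ of $x_0$ in $K$ is connected, so $D_{\gamma_0}$ is the only standard basis element with a nonzero stalk at $x_0$.

Let $C\cong\mathbb A^\ell$ be the set of points in relative position $w$ to $x_0$. By proper base change, $f_\pi(v)$ is the class of the complex

$$V_\pi=R\Gamma_c(C,C_\pi)\,[\ell-d]\bigl(\tfrac{\ell-d}2\bigr).$$

Since $w$ is minimal in $W_Kw$, we have $C=\exp(\mathfrak p^-)\,wx_0$. For the same reason, the orbit $O$ of $wx_0$ under the parabolic subgroup $K^0\exp(\mathfrak p^-)$ is $K^0\times_{B_K}C$. Under localization, $L(w\lambda_0)$ corresponds to $\mathrm{IC}(\overline O)$.

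The complex $C_\pi|_O$ is equivariant and lies in perverse degrees $\le0$. Hence so does $C_\pi|_C[-d]$. It follows that $H^i(V_\pi)=0$ for $i>0$. By Verdier duality, and up to the normalizing Tate twists, $H^0(V_\pi)$ is dual to

$$\mathrm{Hom}\bigl(C_\pi|_C[-d],\mathbb Q_C[\ell]\bigr)=\mathrm{Hom}\bigl(C_\pi|_O,\mathbb Q_O[\ell+d]\bigr)=\mathrm{Hom}\bigl(C_\pi,\mathrm{IC}(\overline O)\bigr).$$

The first equality holds because $K^0$ and $B_K$ are connected. The second holds because $C_\pi$ is semisimple, and $\mathrm{IC}(\overline O)$ is the socle of the perverse direct image of $\mathbb Q_O[\ell+d]$.

So $H^0(V_\pi)$ has dimension $n_\pi$ and weight $0$. As $C_\pi$ is pure of weight $0$, the weights of $H^i(V_\pi)$ are at most $i$. Therefore

$$f_\pi(v)\in n_\pi+v\,\mathbb Z[v].$$

Multiplication by $-v$ lowers weights by one. Since $E$ is a mixed Hodge module and not merely a complex, (5.1) gives the first assertion of (1). If $n_\pi\ne0$ then $f_\pi\neq0$, so $\pi$ lies in the block of $\gamma_0$.

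The $P_\pi$ with full support are those of the discrete series. For these, $C_\pi$ is constant on a closed $K$-orbit. The centre of $K^0$ fixes the closed orbits pointwise, and a one-parameter subgroup of it contracts $C$ to $wx_0$. So $C$ meets the union of the closed orbits only at $wx_0$. Thus $f_\pi=v^\ell$ for the discrete series supported on $Kwx_0$, and $f_\pi=0$ for the others. This proves (2). ∎

## 6. Proof of Theorem 3.2: membership and multiplicity one

If $n_\pi\ne0$, then $\mathcal T\pi$ contains $L(\xi)$, with multiplicity $n_\pi$. Every irreducible $(\mathfrak g,K)$-module containing $L(\xi)$ arises in this way. By Proposition 5.1, all these modules belong to the split class of $y$. So the space in Theorem 3.2 is zero unless $\theta$ is split, that is, unless $\dim\mathfrak s=k$. We assume from now on that $\theta$ is split.

### 6.1. Passage to the partial flag variety

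Put $A=\mathcal H^kp_*E$. Up to a Tate twist, $p^*A[k]$ is the largest quotient of $E$ that is pulled back from $X$ [BBD, 4.2.6]. We number the weights of $A$ as those of this quotient.

By (3.1) and Proposition 5.1, $\mathrm{gr}^W_0E$ is a quotient of $E$ that is pulled back from $X$. Hence $A$ has weights $\le0$, and

$$\mathrm{gr}^W_0A=\bigoplus_\pi P(\mathcal T\pi)^{\oplus n_\pi}.$$

By the definition of the packets, we obtain an isomorphism of representations of $A_\psi$:

$$\mathrm{Hom}_{(\mathfrak g,K^0)}\bigl(L(\xi),\pi^A(\psi)\bigr)\cong\text{the microlocal stalk of }\mathrm{gr}^W_0A\text{ at }z.\tag{6.1}$$

Let $\mathcal Z_X\subset T^*X$ be the scheme-theoretic zero fibre of the moment map of $\widehat K$. We compute $\mathrm{gr}\,A$ by (H1). The fibres of $p$ have dimension $k$, so only the underived pullback $\iota^*$ enters in degree $k$. Moreover $\iota^*\mathcal O_{\mathcal Z}=\varpi^*\mathcal O_{\mathcal Z_X}$.

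By (2.1), the line bundle $\mathcal O(\rho^\vee-\nu)$ is trivial on the fibres of $p$. So it descends to a line bundle $\mathcal F$ on $X$. Since $R^kp_*\omega_{\widehat{\mathcal B}/X}=\mathcal O_X$, Proposition 4.2 gives

$$\mathrm{gr}\,A\approx\mathcal F\otimes\mathcal O_{\mathcal Z_X}.\tag{6.2}$$

In particular $A$ has rank one on the open orbit of $X$. By Proposition 5.1, its weight there is $-\ell$.

The fibre of $\mathcal F$ at $x$ is the character $w(\nu-\rho^\vee)=\mu-\rho_\xi^\vee$. The fibre of $\omega_X$ at $x$ is $\det\mathfrak n=2\rho_\xi^\vee-\sum_i\beta_i^\vee$. Hence

$$\text{the fibre of }\mathcal F\otimes\omega_X^{1/2}\text{ at }x\text{ has weight }\bar\mu.\tag{6.3}$$

The square root causes no difficulty, since we only use the action of the Lie algebra on it.

### 6.2. The weight of a microlocal stalk

Let $n=\dim X$. The tangent space of $\mathcal Z_X$ at $z$ is the symplectic orthogonal of $\hat{\mathfrak k}\cdot z$. By Lemma 3.1 it has dimension $n$. So near $z$ the scheme $\mathcal Z_X$ is smooth and equal to $\Lambda$. Its conormal space at $z$ is $\hat{\mathfrak k}/\mathfrak s$, spanned by components of the moment map. These are functions of degree one.

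Let $\mathbf d$ be the grading operator. The operator $h+2\mathbf d$ preserves the ideal of $z$, because $[h,e]=2e$. So it acts on the fibre at $z$ of any graded equivariant sheaf.

**Lemma 6.1.** *Let $M$ be an equivariant pure Hodge module of weight $i$ on $X$. Suppose that near $z$ the sheaf $\mathrm{gr}\,M$ is a line bundle on $\Lambda$. Let $\sigma$ be the eigenvalue of $h+2\mathbf d$ on the fibre of $\mathrm{gr}\,M\otimes\omega_X^{1/2}$ at $z$. Then*

$$i=-\sigma+\tfrac12\,\mathrm{tr}(\mathrm{ad}\,h|\mathfrak s)+c,$$

*where $c$ depends only on $X$. The same formula, with the same $c$, holds with $h=0$ at a point of the zero section over the open orbit.*

*Proof.* Let $\mathcal N$ be the normal bundle of $\Lambda$ in $T^*X$. Near $z$ we have

$$\mathcal Ext^n(\mathrm{gr}\,M,\ \mathcal O_{T^*X}\otimes\omega_X^{-1})\otimes\omega_X^{1/2}=\bigl(\mathrm{gr}\,M\otimes\omega_X^{1/2}\bigr)^{-1}\otimes\det\mathcal N .$$

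The trace of $\mathrm{ad}\,h$ on $\hat{\mathfrak k}$ is zero, since $\hat{\mathfrak k}$ is reductive. So $h+2\mathbf d$ acts on the fibre of $\det\mathcal N$ by $\mathrm{tr}(\mathrm{ad}\,h|\mathfrak s)-2n$.

The Tate twist $(i)$ raises degrees by $i$. The antipode commutes with $h+2\mathbf d$. Therefore (H2) gives

$$\sigma+2i=-\sigma+\mathrm{tr}(\mathrm{ad}\,h|\mathfrak s)+2c,$$

with $c$ depending only on $n$ and on the numbering of the filtrations.

The argument uses only two facts: the orbit of the point is open in a conormal bundle, and $[h,e]=2e$. So it also applies with $e=h=0$ over the open orbit. ∎

### 6.3. Conclusion

By (6.2), near $z$ the sheaf $\mathrm{gr}\,A$ is a line bundle on $\Lambda$. Since $\mathrm{gr}$ is exact, there is exactly one integer $i$ such that the characteristic variety of $\mathrm{gr}^W_iA$ contains $\Lambda$. The multiplicity of $\Lambda$ in its characteristic cycle is one, and $\mathrm{gr}(\mathrm{gr}_i^WA)=\mathrm{gr}\,A$ near $z$.

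By (6.2), $\mathrm{gr}\,A$ is generated in a single degree $d_0$. We apply Lemma 6.1 twice.

- At $z$, (6.3) gives $\sigma=\langle h,\bar\mu\rangle+2d_0$.
- Over the open orbit, $\sigma=2d_0$ and the weight is $-\ell$.

Subtracting the two formulas gives

$$i=-\ell-\langle h,\bar\mu\rangle+\tfrac12\,\mathrm{tr}(\mathrm{ad}\,h|\mathfrak s)=-b .$$

The weights of $A$ are $\le0$, so $b\ge0$. By (6.1), the space in Theorem 3.2 is zero if $b>0$ and has dimension one if $b=0$. ∎

## 7. Computation of $\chi_\pi$

Suppose that $\dim\mathfrak s=k$ and $b=0$, and put $M=\mathrm{gr}^W_0A$. Let $\delta_S$ be the $\mathcal D$-module direct image of $\mathcal O_S$, defined near $x$. Both $M$ and $\delta_S$ have multiplicity one along $\Lambda$. The microlocal local system of $\delta_S$ is trivial. Its associated graded is the pullback to $\Lambda$ of the determinant of the normal bundle of $S$, with fibre $(\det N)^{-1}$ at $z$.

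For holonomic modules with simple characteristics we have principal symbols [SKKO]. They identify the line bundle $\mathrm{gr}\,M\otimes(\mathrm{gr}\,\delta_S)^{-1}$ on $\Lambda$ with the flat line bundle defined by the microlocal local system of $M$. This identification is canonical, and so it is $\widehat K$-equivariant.

The centralizer of $\psi$ fixes $z$. By (6.2), it acts on the fibre of $\mathrm{gr}\,M$ at $z$ by $\mu-\rho^\vee_\xi$. So it acts on the microlocal stalk by $(\mu-\rho_\xi^\vee)\cdot\det N$. By (6.1) this is (3.3), and Theorem 3.2 is proved. ∎

## 8. The exceptional groups

### 8.1. Parameters attached to Levi subgroups

In this subsection $G$ is still arbitrary. Let $I$ be a set of simple roots of $\Delta^+$, and let $\widehat M$ be the corresponding Levi subgroup of $\widehat G$. Let $\xi_I$ be the orthogonal projection of $\xi$ onto the span of $I$.

Suppose that $h=2\xi_I$ is the neutral element of an $\mathfrak{sl}_2$-triple in $\hat{\mathfrak m}$, and put $a=\xi-\xi_I$. Every nilpotent orbit meets the $(-1)$-eigenspace of a split involution, by the Kostant–Sekiguchi correspondence [CM]. So there is $y\in{}^LG\smallsetminus\widehat G$ with the following properties: $\theta=\mathrm{Ad}(y)$ inverts a maximal torus of $\widehat M$, fixes $h$, and sends $e$ to $-e$. As for the discrete series parameters, $y^2=\exp(2\pi i\xi)$.

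Define

$$\psi(z)=z^a\bar z^{-a},\qquad\psi(j)=\exp(-\pi i\xi)\,y .$$

Then $\psi(j)$ centralizes the triple and sends $a$ to $-a$. Its square is $\exp(2\pi ia)=\psi(-1)$. We obtain an Arthur parameter with infinitesimal character $\xi$ and with $\dim\mathfrak s=k$.

Let $b_I$ be the number (3.2) computed with the roots in the span of $I$ and with $\mathfrak s\cap\hat{\mathfrak m}$.

**Lemma 8.1.** *If $a$ is dominant for $\Delta^+$, then $b=b_I$.*

*Proof.* Let $\mathfrak u$ be the nilradical of the standard parabolic subalgebra with Levi factor $\hat{\mathfrak m}$. The involution $\theta$ exchanges $\mathfrak u$ with its opposite. Decompose $\mathfrak u$ into irreducible $\mathfrak{sl}_2$-modules on which $\mathrm{ad}\,a$ is a scalar.

Consider one such module, of dimension $2m+1$, on which $\mathrm{ad}\,a=t\ge0$. The eigenvalues of $\mathrm{ad}\,\xi$ on it are $t-m,\dots,t+m$. If $m<t$, it contributes nothing to $b-b_I$.

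If $m\ge t$, there are $m-t$ negative eigenvalues and one zero eigenvalue. A positive root on which $\xi$ is $\le0$ is noncompact. So the module contributes $m-t$ to $\ell$. The zero eigenvalue has $h$-weight $-2t$, so it contributes $t$ to $\langle h,\bar\mu\rangle$. The module and its image under $\theta$ together contribute $m$ to $\frac12\mathrm{tr}(\mathrm{ad}\,h|\mathfrak s)$. The total contribution is $(m-t)+t-m=0$. ∎

### 8.2. Unitary lowest weight modules

**Theorem 8.2.** *Let $G$ be $E_{6(-14)}$ or $E_{7(-25)}$, with simply connected complexification. Then $L(\xi)$ is unitary if and only if it belongs to an Arthur packet.*

*Proof.* Members of Arthur packets are unitary by [AIMV]. We prove the converse.

Let $\alpha_0$ be the noncompact simple root; it is an end node of the diagram. Consider the subdiagram formed by $\alpha_0$ and the compact simple roots $\alpha$ with $\langle\xi,\alpha^\vee\rangle=1$. Let $J$ be its connected component containing $\alpha_0$. Let $g$ be the Coxeter number of $J$, and put

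$$\kappa=\langle\xi,\alpha_0^\vee\rangle+g-1\in\mathbb Z .$$

By the classification of Enright, Howe and Wallach [EHW], $L(\xi)$ is unitary exactly in the following cases.

| Type of $J$ | Condition |
|---|---|
| $A_j$ | $\kappa\ge0$ |
| $D_{r+1}$, with $r=4$ or $5$ | $\kappa=0$ or $\kappa\ge r-1$ |
| $E_6$ | $\kappa=0$ or $\kappa\ge3$ |
| $E_7$ | $\kappa\in\{0,4\}$ or $\kappa\ge8$ |

In each case we choose a set $I$ for which the parameter of 8.1 has $b=0$. Theorem 3.2 then shows that $L(\xi)$ lies in its packet.

(a) In type $A_j$ with $\kappa\ge j$, take $I=\emptyset$. In the other types with $\kappa\ge g/2$, take $I=J\smallsetminus\{\alpha_0\}$. The triple is principal in $\hat{\mathfrak m}$, and all roots of $I$ are compact, so $b_I=0$. The value of $a$ on $\alpha_0^\vee$ is $\kappa-j$ or $\kappa-g/2$ respectively. Its value on the other simple coroots outside $I$ is at least $1$. So Lemma 8.1 applies.

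(b) In type $A_j$ with $\kappa<j$, take for $I$ the first $j-\kappa$ nodes of $J$, counted from $\alpha_0$. In the other types with $\kappa=0$, take $I=J$. Then $\xi_I=\rho_{c,I}-\rho_{n,I}$, and the triple is principal in $\hat{\mathfrak m}$. Let $d$ be the number of positive noncompact roots in the span of $I$. The three terms of $b_I$ are $d$, $-d$ and $0$, so $b_I=0$.

(c) In type $D_{r+1}$ with $\kappa=r-1$, take $I=J$. In standard coordinates, $\xi_I=(-1;r-1,\dots,1,0)$, and the triple has Jordan type $(2r-1,3)$. On the derived algebra of $\hat{\mathfrak m}$, the element $\psi(j)$ acts trivially on $\wedge^2R[2r-1]\oplus\wedge^2R[3]$, and none of these summands is marked. It acts by a single sign on

$$R[2r-1]\otimes R[3]=R[2r+1]\oplus R[2r-1]\oplus R[2r-3].$$

Exactly one summand is marked, so it is $R[2r-1]$. Thus $b_I=(r+1)-2-(r-1)=0$.

In cases (b) and (c) we must check that $a$ is dominant. Let $\alpha\notin I$ be a simple root adjacent to a node $\alpha'\in I$. Then $\langle a,\alpha^\vee\rangle$ is $\langle\xi,\alpha^\vee\rangle\ge1$ plus the coefficient of $\alpha'$ in $\xi_I$. This coefficient is $-\frac12$ if $I=\{\alpha_0\}$, and is nonnegative otherwise. So Lemma 8.1 applies again.

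(d) Five scalar modules remain, for which $J$ is the whole diagram. Here $\xi=(\kappa-g/2)\varpi_0+\rho_c$, where $\varpi_0$ is the fundamental weight of $\alpha_0$. Under the principal $\mathrm{SL}_2$ of $\mathfrak k$, the space $\mathfrak p^+$ is $R[11]\oplus R[5]$ for $E_6$, and $R[17]\oplus R[9]\oplus R[1]$ for $E_7$. These decompositions give $k$ and $\ell$.

For $E_6$ with $\kappa=4$ or $5$, take $I$ to be the set of compact simple roots. Then $h=2\rho_c$. The marked summands are $\delta_t\boxtimes R[11]$ and $\delta_t\boxtimes R[5]$, with $t=12-2\kappa$.

In the three other cases take $I=J$. Reflecting $2\xi$ into the dominant chamber gives the weighted diagram of $E_6(a_1)$, $E_7(a_1)$ or $E_7(a_2)$. We have $\langle h,\bar\mu\rangle=2\langle\xi,\mu\rangle$, where $\langle\varpi_0,\mu\rangle$ is $\frac43$ for $E_6$ and $\frac32$ for $E_7$. These three triples have trivial centralizer in the adjoint group [CM], so the action of $\psi(j)$ is determined. The dimensions of the summands of $\hat{\mathfrak g}$ are as follows [Dy].

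- For $E_7(a_1)$, the element $\psi(j)$ acts trivially, and the dimensions are $3,7,11,11,15,17,19,23,27$.
- For $E_7(a_2)$, it acts trivially, and the dimensions are $3,3,7,9,11,11,15,15,17,19,23$.
- For $E_6(a_1)$, the triple is principal in the fixed subalgebra $\mathfrak{sp}_8$ of $\psi(j)$. So $\psi(j)$ acts by $+1$ on summands of dimensions $3,7,11,15$, and by $-1$ on summands of dimensions $5,9,11,17$.

We obtain the following table.

| $G$ | $\kappa$ | Orbit of $e$ | $k$ | $\ell$ | $\langle h,\bar\mu\rangle$ | Marked $c_i$ |
|---|---|---|---|---|---|---|
| $E_6$ | 3 | $E_6(a_1)$ | 1 | 13 | $-8$ | 11 |
| $E_6$ | 4 | $D_5$ | 2 | 11 | $-4$ | 5, 11 |
| $E_6$ | 5 | $D_5$ | 2 | 9 | $-2$ | 5, 11 |
| $E_7$ | 4 | $E_7(a_1)$ | 1 | 23 | $-15$ | 17 |
| $E_7$ | 8 | $E_7(a_2)$ | 2 | 15 | $-3$ | 9, 17 |

In each row $\ell+\langle h,\bar\mu\rangle=\sum(c_i-1)/2$, so $b=0$. ∎

## References

[ABV] J. Adams, D. Barbasch, D. Vogan, *The Langlands classification and irreducible characters for real reductive groups*, Progr. Math. 104, Birkhäuser, 1992.

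[AAM] J. Adams, N. Arancibia Robert, P. Mezo, *Equivalent definitions of Arthur packets for real classical groups*, arXiv:2108.05788.

[AIMV] J. Adams, A. Ionov, L. Mason-Brown, D. Vogan, *The unitarity of Arthur packets for real reductive groups*, arXiv:2606.01609.

[AJ] J. Adams, J. Johnson, *Endoscopic groups and packets of non-tempered representations*, Compositio Math. 64 (1987), 271–309.

[AM] N. Arancibia Robert, P. Mezo, *Equivalent definitions of Arthur packets for real unitary groups*, arXiv:2204.10715.

[AMR] N. Arancibia, C. Mœglin, D. Renard, *Paquets d'Arthur des groupes classiques et unitaires*, arXiv:1507.01432.

[Art] J. Arthur, *The endoscopic classification of representations*, AMS Colloq. Publ. 61, 2013.

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100, 1982.

[BR] R. Bezrukavnikov, S. Riche, *Affine braid group actions on derived categories of Springer resolutions*, arXiv:1101.3702.

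[CM] D. Collingwood, W. McGovern, *Nilpotent orbits in semisimple Lie algebras*, Van Nostrand Reinhold, 1993.

[DM] D. Davis, L. Mason-Brown, *Hodge theory, intertwining functors, and the Orbit Method for real reductive groups*, arXiv:2503.14794.

[DV1] D. Davis, K. Vilonen, *Mixed Hodge modules and real groups*, arXiv:2202.08797.

[DV2] D. Davis, K. Vilonen, *Hodge filtrations on tempered Hodge modules*, arXiv:2206.09091.

[DV3] D. Davis, K. Vilonen, *Unitary representations of real groups and localization theory for Hodge modules*, arXiv:2309.13215.

[Dy] E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Mat. Sbornik 30 (1952), 349–462.

[EHW] T. Enright, R. Howe, N. Wallach, *A classification of unitary highest weight modules*, Progr. Math. 40, Birkhäuser, 1983, 97–143.

[Ho] S. Horinaga, *On A-parameters containing unitary lowest weight representations of U(p,q)*, arXiv:2502.07300.

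[Ko] B. Kostant, *On the existence and irreducibility of certain series of representations*, Bull. Amer. Math. Soc. 75 (1969), 627–642.

[La] G. Laumon, *Sur la catégorie dérivée des D-modules filtrés*, Lecture Notes in Math. 1016, Springer, 1983, 151–237.

[LV] G. Lusztig, D. Vogan, *Singularities of closures of K-orbits on flag manifolds*, Invent. Math. 71 (1983), 365–379.

[MR] C. Mœglin, D. Renard, *Sur les paquets d'Arthur de Sp(2n,ℝ) contenant des modules unitaires de plus haut poids, scalaires*, arXiv:1802.04611.

[Sa1] M. Saito, *Modules de Hodge polarisables*, Publ. RIMS 24 (1988), 849–995.

[Sa2] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990), 221–333.

[SKKO] M. Sato, M. Kashiwara, T. Kimura, T. Oshima, *Micro-local analysis of prehomogeneous vector spaces*, Invent. Math. 62 (1980), 117–179.

[Ta] T. Tanisaki, *Hodge modules, equivariant K-theory and Hecke algebras*, Publ. RIMS 23 (1987), 841–879.

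[Vo] D. Vogan, *Irreducible characters of semisimple Lie groups IV. Character-multiplicity duality*, Duke Math. J. 49 (1982), 943–1073.
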